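\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\newtheorem{remark}[pro]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\hal}{\frac{1}{2}}
\newcommand{\lti}{L^{2,\infty}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi_\eta}
\newcommand{\supn}[1]{\left\Vert#1\right\Vert_{L^{\infty}}}

\title{Lorentz space estimates for the Coulombian renormalized energy
from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Serfaty and Tice \cite{st2} which
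controls the current of a system of point charges in the plane by its
renormalized energy, up to a vector field bounded in the Lorentz space $\lti$.
In place of the ball construction, we compare the current with the field of the
nearest charge and test its equation against one explicit function. The
constants are explicit, and the boundary term of the original estimate
disappears.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{ss1}, Sandier and Serfaty defined a renormalized energy for point
charges in the plane with a neutralizing background, extending that of Bethuel,
Brezis and H\'elein \cite{bbh}. Its local version concerns a vector field $j$,
the current, which solves
\begin{equation}\label{eqj}
\curl j = 2\pi\nu - m, \qquad \diver j = 0, \qquad
\nu=\sum_{p\in\Lambda}\delta_p
\end{equation}
in the sense of distributions. Here $\Lambda\subset\mr^2$ is a finite set and
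the background $m$ is a positive Radon measure. Each charge carries an infinite
amount of energy, which is subtracted by setting, for a cutoff function
$\chi\ge0$,
\begin{equation}\label{WR}
W(j,\chi)=\lim_{\eta\to0}\left(\hal\int_{\mr^2\setminus\cup_{p\in\Lambda}
\bar B(p,\eta)}\chi|j|^2+\pi\log\eta\sum_{p\in\Lambda}\chi(p)\right).
\end{equation}
This energy governs Ginzburg-Landau vortices \cite{ss1}, two-dimensional Coulomb
gases \cite{ss2} and, when $m$ is carried by a line, one-dimensional log gases
\cite{ss3}.

These applications require bounds on $j$ in terms of $W(j,\chi)$ and of
$n=\#\Lambda$. An $L^q$ bound, $q<2$, was obtained in \cite{ss1} at the price of
adding an error $n\log n$ to the energy. Serfaty and Tice \cite{st2} reduced
this error to order $n$, apart from a boundary term. They worked in the Lorentz
space $\lti$, which contains $1/|x|$ and is normed by
\begin{equation}\label{deflor}
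\|f\|_{\lti(\Omega)}=\sup_{E\subset\Omega,\ 0<|E|<\infty}|E|^{-\hal}\int_E|f|.
\end{equation}
Their proof, which builds on \cite{st1}, runs the ball construction of Jerrard
\cite{je} and Sandier \cite{sa} in each set of a covering, and defines a
comparison field $G$ on the annuli swept out by the balls. The norm of $G$ is
bounded by rearranging these annuli, with an induction over the mergings. The
cutoff is handled level set by level set, and the logarithmic loss of the ball
construction is then compensated by energy found on further annuli.

We show that all of these steps can be dispensed with. Let
$d(x)=\dist(x,\Lambda)$, and let $p(x)$ be the point of $\Lambda$ nearest to
$x$, which is unique outside a finite union of lines. Our comparison field is
\begin{equation}\label{defG}
G(x)=\frac{(x-p(x))^\perp}{|x-p(x)|^2}=\frac{\np d(x)}{d(x)}
\quad\text{if } 0<d(x)<1,\qquad G(x)=0\quad\text{otherwise}.
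\end{equation}
It depends only on $\Lambda$; if $\Lambda$ is empty, then $G=0$. Given an open
set $U\subset\mr^2$, we write $\widehat U=\{x\mid\dist(x,U)<1\}$ and assume, as
in \cite{st2}, that for some $M>0$
\begin{equation}\label{density}
m(B(x,r))\le\pi Mr\qquad\text{for all } x\in U,\ 0<r<1.
\end{equation}

\begin{theo}\label{main}
Let $U\subset\mr^2$ be open and let $\chi\in C_c^\infty(U)$ be non-negative.
Suppose that \eqref{eqj} holds in $\widehat U$, where
$\Lambda\subset\widehat U$ has $n$ points and the positive Radon measure $m$
satisfies \eqref{density}. Then the field \eqref{defG} has the following
properties.
\begin{enumerate}
\item $\|G\|_{\lti(\widehat U)}^2\le4\pi n$.
\item For every $\beta>0$, with $C_\beta=\pi(1+\beta)(M+14+4/\beta)$,
\begin{equation}\label{jW}
\hal\int_U\chi|j-G|^2\le(1+\beta)W(j,\chi)
+C_\beta\,n\left(\supn{\chi}+\supn{\nabla\chi}\right).
\end{equation}
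\end{enumerate}
\end{theo}

This contains Theorem 1 of \cite{st2}. There, the right side of \eqref{jW} has
the additional non-negative term $C_\beta n'\log n'$, where $n'$ counts the
points of $\Lambda$ within distance $\hal$ of
$\{0<\chi\le\hal\supn{\chi}\}$. That term also drops out of the resulting
estimate for $j$ alone.

\begin{coro}\label{main_cor}
Under the hypotheses of Theorem \ref{main},
\begin{equation*}
\|\sqrt\chi\,j\|_{\lti(U)}^2\le 8W(j,\chi)
+8\pi(M+19)\,n\left(\supn{\chi}+\supn{\nabla\chi}\right).
\end{equation*}
Moreover, if $|U|<\infty$ and $1\le q<2$, then
$\|\sqrt\chi\,j\|_{L^q(U)}^q\le\frac{2}{2-q}|U|^{1-\frac q2}
\|\sqrt\chi\,j\|_{\lti(U)}^q$.
\end{coro}

To see why the theorem holds, forget $\chi$ and $m$ for a moment and expand
$\hal|j-G|^2$ on $\{d>\eta\}$. Since $G=-\np\log_+(1/d)$, the equation for
$\curl j$ gives $\int j\cdot G=2\pi n\log\frac1\eta$, however the points are
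arranged. On the other hand $\hal\int|G|^2\le\pi n\log\frac1\eta$, since each
charge contributes only on its own Voronoi cell. The difference of these two
numbers is exactly the quantity subtracted in \eqref{WR}. To localize, we use
the test function $\chi\log_+(\chi/d)$, in which $\chi$ serves both as a weight
and as the radius where the logarithm is cut off. The resulting error carries a
factor $\sqrt\chi$, so it can be absorbed even where $\chi$ is small.

Several ingredients come from earlier work. The idea of completing the square
with a field $G$ of degree one is that of \cite{st1,st2}. Singling out the
potential of the nearest charge on each Voronoi cell goes back to the
electrostatic inequalities of Baxter \cite{ba} and Lieb and Yau \cite{ly}.
Bounding a Coulomb energy from below by a trial potential is classical duality.
Trial potentials built on Voronoi cells, far more refined than ours, are used in
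the recent works \cite{oa,ms} on the minimality of the triangular lattice.
Finally, the truncated logarithm is the basis of the usual substitute for the
ball construction in the theory of Coulomb gases \cite{rs,ps,ls,se}. What we add
is the pairing of \eqref{defG} with the test function above, which to our
knowledge has not been used for this estimate.

The truncation method just mentioned subtracts from $j$ the sum of the fields
$(x-p)^\perp/|x-p|^2$, each restricted to a ball $B(p,r_p)$. Neither of the
standard choices of radii gives Theorem \ref{main}. With a fixed radius, the
$\lti$ norm of the sum is of order $n$, not $\sqrt n$, when the points cluster.
With nearest-neighbor radii, \eqref{jW} fails for $\beta<1$. Indeed, for two
charges at distance $\delta\to0$ in a region where $\chi=1$, the left side is
$4\pi\log\frac1\delta+O(1)$, while $W(j,\chi)=2\pi\log\frac1\delta+O(1)$.

Section \ref{sec2} contains the estimates on $G$. In Section \ref{sec3} we study
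the test function and prove the theorem and its corollary. No result of the
papers cited above is used.

\begin{remark}\label{notation}
We write $x^\perp=(-x_2,x_1)$, $\np=(-\partial_2,\partial_1)$,
$\curl j=\partial_1j_2-\partial_2j_1$ and $\log_+t=\log\max(t,1)$. The function
$\chi$ is extended by zero to $\mr^2$. The domain of integration in \eqref{WR}
is $\{d>\eta\}$. Our proof applies equally with a lower limit in \eqref{WR}, so
it does not rely on the existence of the limit.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lorentz space and integral estimates for $G$}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we only use that $|G|$ equals $1/d$ on $\{d<1\}$ and vanishes
elsewhere.

\begin{lem}\label{lemG}
The field \eqref{defG} satisfies
\begin{equation}\label{G1}
\|G\|_{\lti(\mr^2)}^2\le4\pi n,\qquad
\int_{\mr^2}|G|\le2\pi n,\qquad
\int_{\mr^2}|G|^{3/2}\le4\pi n.
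\end{equation}
If $\chi\ge0$ is $1$-Lipschitz and $0<\eta<1$, then
\begin{equation}\label{G2}
\hal\int_{\{d>\eta\}}\chi|G|^2\le-\pi\log\eta\sum_{p\in\Lambda}\chi(p)+\pi n.
\end{equation}
\end{lem}

\begin{proof}
The set $\{|G|>t\}$ is covered by the $n$ balls $B(p,1/t)$. Hence, for any set
$E$ of finite measure,
\[
\int_E|G|\le\int_0^\infty\min\left(|E|,\frac{\pi n}{t^2}\right)dt
=2\sqrt{\pi n|E|},
\]
which is the first bound. For the others, we bound the contribution of the
nearest point by the sum over all points. For $s=1$ and $s=3/2$ this gives
\[
\int_{\mr^2}|G|^s\le\sum_{p\in\Lambda}\int_{B(p,1)}\frac{dx}{|x-p|^s}
=\frac{2\pi n}{2-s},
\]
and in the same way
\[
\int_{\{d>\eta\}}\chi|G|^2
\le\sum_{p\in\Lambda}\int_{\{\eta<|x-p|<1\}}\frac{\chi(p)+|x-p|}{|x-p|^2}\,dx
\le2\pi\sum_{p\in\Lambda}\left(\chi(p)\log\frac1\eta+1\right).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
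\section{Energy estimates}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to estimate the cross term $\int\chi\,j\cdot G$. For $n\ge1$ and
$0<\eta<1$, we set
\begin{equation}\label{defphi}
\vp=\chi\log_+\frac{\chi}{\max(d,\eta)}.
\end{equation}
This function is non-negative, Lipschitz, and supported in $\supp\chi$. The next
proposition shows that $-\np\vp$ is close to $\chi G$, and estimates its pairing
with $j$.

\begin{pro}\label{test}
In the setting of Theorem \ref{main}, assume that $n\ge1$, $\chi\le1$ and
$|\nabla\chi|\le1$. Then the following hold.
\begin{enumerate}
\item The field $R=\chi G+\np\vp$ satisfies
\begin{equation}\label{boundR}
|R|\le2\sqrt{\chi|G|}\qquad\text{a.e. in }\{d>\eta\}.
\end{equation}
\item As $\eta\to0$, with $j$ and $\chi$ fixed,
\begin{equation}\label{cross}
\int_{\{d>\eta\}}j\cdot\np\vp\le2\pi\log\eta\sum_{p\in\Lambda}\chi(p)
+\pi(M+1)n+o(1).
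\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
{\it Step 1:} The pointwise bound

We work in $\{d>\eta\}$ and write $t=\chi|G|$. Where $d<\chi$, we have $d<1$,
$t=\chi/d>1$ and $\vp=\chi\log(\chi/d)$, so that
\[
\np\vp=(1+\log t)\np\chi-\chi G,\qquad |R|\le1+\log t\le2\sqrt t.
\]
Where $d\ge\chi$, the function $\vp$ takes its minimum value $0$, so its
gradient vanishes wherever it exists. There $|R|=t\le1$, and thus
$|R|\le\sqrt t$. This proves \eqref{boundR}.

\medskip
{\it Step 2:} Testing the equation

We first note that $j\in L^{3/2}_{\rm loc}(U)$. Indeed, on an open set
$V\Subset U$, the field $j$ differs from the convolution of
$x^\perp/(2\pi|x|^2)\in L^{3/2}_{\rm loc}$ with the finite measure
$(2\pi\nu-m)|_V$ by a field with zero curl and divergence, which is harmonic and
hence smooth. By mollification we may therefore test \eqref{eqj} against the
Lipschitz function $\vp$:
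\begin{equation}\label{weak}
\int_U j\cdot\np\vp=-2\pi\sum_{p\in\Lambda}\vp(p)+\int_U\vp\,dm.
\end{equation}
Since $s\log s\ge-1/e>-\hal$ for $s\ge0$, each $p\in\Lambda$ satisfies
\begin{equation}\label{points}
\vp(p)\ge-\chi(p)\log\eta-\hal.
\end{equation}
Next, suppose that $\vp(x)>0$ and let $p\in\Lambda$ be nearest to $x$. Then
$|x-p|<\chi(x)$, so $\chi(p)>0$ and $p\in U$. Also
$\vp(x)\le\log_+(1/|x-p|)$. By Fubini's theorem and \eqref{density},
\begin{equation}\label{back}
\int_U\vp\,dm\le\sum_{p\in\Lambda\cap U}\int\log_+\frac1{|x-p|}\,dm(x)
=\sum_{p\in\Lambda\cap U}\int_0^1\frac{m(B(p,r))}{r}\,dr\le\pi Mn.
\end{equation}
Finally, in $\{d<\eta\}$ we have $\vp=\chi\log_+(\chi/\eta)$, so
$|\nabla\vp|\le1+|\log\eta|$ there. H\"older's inequality gives
\begin{equation}\label{holes}
\int_{\{d\le\eta\}}|j\cdot\np\vp|
\le(1+|\log\eta|)\,(\pi n\eta^2)^{1/3}\,\|j\|_{L^{3/2}(\supp\chi)}=o(1).
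\end{equation}
Inserting \eqref{points}--\eqref{holes} into \eqref{weak} yields \eqref{cross}.
\end{proof}

The theorem now follows by expanding a square.

\begin{proof}[Proof of Theorem \ref{main}]
The first item is contained in \eqref{G1}. The second is trivial if $n=0$ or
$\chi=0$. Otherwise, since both sides of \eqref{jW} are homogeneous of degree
one in $\chi$, we may assume that $\supn{\chi}+\supn{\nabla\chi}=1$.

Let $0<\ep<1$. Almost everywhere in $U\cap\{d>\eta\}$, the relation
$\chi G=R-\np\vp$ gives
\[
\hal\chi|j-G|^2=\hal\chi|j|^2+\hal\chi|G|^2+j\cdot\np\vp-j\cdot R,
\]
while \eqref{boundR}, Young's inequality and $\chi\le1$ give
\[
|j\cdot R|\le2\sqrt{\chi|G|}\,\bigl(|j-G|+|G|\bigr)
\le\frac\ep2\chi|j-G|^2+\frac2\ep|G|+2|G|^{3/2}.
\]
Therefore
\begin{equation}\label{pointwise}
\frac{1-\ep}2\chi|j-G|^2\le\hal\chi|j|^2+\hal\chi|G|^2+j\cdot\np\vp
+\frac2\ep|G|+2|G|^{3/2}.
\end{equation}
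We integrate \eqref{pointwise} and use \eqref{G2}, \eqref{cross} and \eqref{G1}
to obtain
\begin{multline*}
\frac{1-\ep}2\int_{\{d>\eta\}}\chi|j-G|^2
\le\hal\int_{\{d>\eta\}}\chi|j|^2+\pi\log\eta\sum_{p\in\Lambda}\chi(p)\\
+\pi\left(M+10+\frac4\ep\right)n+o(1).
\end{multline*}
Letting $\eta\to0$, with monotone convergence on the left and \eqref{WR} on the
right, we find
\[
\frac{1-\ep}2\int_U\chi|j-G|^2\le W(j,\chi)+\pi\left(M+10+\frac4\ep\right)n.
\]
Taking $\ep=\beta/(1+\beta)$ and multiplying by $1+\beta$ gives \eqref{jW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
By \eqref{deflor} and the Cauchy-Schwarz inequality,
$\|f\|_{\lti}\le\|f\|_{L^2}$. Hence
\[
\|\sqrt\chi\,j\|_{\lti(U)}^2\le2\int_U\chi|j-G|^2
+2\supn{\chi}\|G\|_{\lti(U)}^2,
\]
and the first assertion follows from Theorem \ref{main} with $\beta=1$. For the
second, let $f=\sqrt\chi\,j$ and $A=\|f\|_{\lti(U)}$. Taking $E=\{|f|>t\}$ in
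\eqref{deflor} shows that $|\{|f|>t\}|\le A^2/t^2$, and so
\[
\int_U|f|^q\le\int_0^\infty qt^{q-1}\min\left(|U|,\frac{A^2}{t^2}\right)dt
=\frac{2}{2-q}|U|^{1-\frac q2}A^q.\qedhere
\]
\end{proof}

\end{document}
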